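\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\Og}{\Omega}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\ox}{\otimes}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

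\begin{document}
\title{Bounding solutions of Pfaff equations by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteves and Kleiman proved that a solution $Y$ of a Pfaff system on
projective space meets the singular locus $S$ in codimension at most 1.
They also bounded the regularity of $Y\cap S$ from below, and invariants
of $Y$ from above. We give a short proof of their theorem in its full
generality, with singular ambient schemes and positive characteristic
allowed. In place of their two inductions and the theory of residues, we
use one finite projection and one identity of matrices, which we verify
directly.
\end{abstract}

\maketitle

\section{Introduction}

Jouanolou showed that an algebraic solution of a completely integrable
Pfaff system on complex projective space meets the singular locus in
codimension at most 1, and he asked whether integrability matters; see
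\cite{J}, pp.~133--134. Esteves and Kleiman \cite{EK} showed that it does
not. Their theorem concerns any map $\eta\colon\Og^b_X\to\cL$ to an
invertible sheaf on a projective scheme $X$. Let $S$ be the scheme where
$\eta$ fails to be surjective, and $Y$ a reduced invariant subscheme of
dimension $b$ with $\dim(Y\cap S)<b$. In characteristic 0, the theorem
says that $\HH^b(\cI_{Y\cap S,X}\ox\cL)\ne0$, and that, when
$\HH^b(\eta)=0$,
\[
 \dim(Y\cap S)=b-1\quad\text{and}\quad \hh^b(\cL|Y)<\hh^b(\Og^b_Y).
\]

This note gives a simpler proof. The general statement, which combines
Props.~2.1, 2.2 and 3.3 of \cite{EK}, is Thm.~3.2 below. Its forms for
multiprojective and projective space, Thm.~4.3 and Cor.~4.5 of \cite{EK},
are Thm.~4.3 and Cor.~4.4 below. We do not revisit the further
applications made in \cite{EK} to varieties with Picard group $\mathbf Z$.

The whole difficulty is to show that
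$\HH^b(\Og^b_X)\to\HH^b(\Og^b_Y)$ is nonzero, however singular $Y$ may be.
In \cite{EK} this is done twice. The proof in characteristic 0 is an
induction on $b$, using normalization, Bertini's theorem, Serre vanishing,
and the residue theorem on a curve. The proof in characteristic $p$ is a
second induction. It rests on Lipman's higher residue maps, \cite{L1},
Thm.~0.1, and requires checking that they are compatible with hyperplane
sections.

We project $Y$ finitely onto $\IP^b$, say with degree $d$. Pullback of
forms followed by trace is multiplication by $d$, so pullback is injective
on cohomology if $d$ is invertible. This device is familiar. What has to
be proved is that the trace of a K\"ahler form on $Y$ has no poles.
Lem.~2.1 proves it by writing the trace as a polynomial in the entries of
some multiplication matrices and their derivatives. Once the matrices are
diagonalized, the formula comes down to the fact that the steps of a
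closed path add up to zero. Neither the singularities of $Y$ nor the
ramification of the projection, tame or wild, need be examined.

The regularity of the trace is classical. It underlies the map from
$\Og^b_Y$ to the dualizing sheaf constructed by Kunz \cite{K} and Lipman
\cite{L1}, which Cruz and Esteves \cite{CE} apply to Pfaff fields; see
also Zannier \cite{Z}. Traces of products of differentiated matrices occur
in the work of Ang\'eniol \cite{A} and of Lipman \cite{L2}, and we claim
no priority for the formula. Projections and traces also enter the proof
of Prop.~2.2 of \cite{EK}, as a means of comparing residues. Our
contribution is the direct verification of the formula, together with a
deduction of the full nonvanishing that needs no residues, duality,
normalization, Bertini theorem, or induction. The passage from the
nonvanishing to Pfaff fields, in Secs.~3 and 4, is that of Esteves and
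Kleiman; we give it in a condensed but complete form.

Over $\mathbf C$ there is also an analytic route, which is to integrate a
power of a K\"ahler form over $Y$ or over a resolution of $Y$. Using
closed positive currents and their extension theorems, Druel, Pereira, Pym
and Touzet \cite{DPPT}, Sec.~3, recently proved a version of the statement
on $\dim(Y\cap S)$ for compact K\"ahler manifolds. That method does not
reach positive characteristic.

We work over an algebraically closed field $k$. In characteristic $p>0$
the hypothesis, here as in \cite{EK}, is that some $b$ Cartier divisors on
$X$ have intersection number with $Y$ prime to $p$. This does not always
provide a projection of degree prime to $p$; for example, every
self-intersection number on $\IP^1\times\IP^1$ is even. Prop.~2.4 meets
this difficulty with the well-known Cayley trick: we project a projective
bundle over $Y$ instead. That step is not needed in characteristic 0, nor
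for $X=\IP^n$.

\section{Nonvanishing}

\begin{lemma}
Let $A:=k[t_1,\dots,t_b]$, and let $B\supseteq A$ be a domain, finite over
$A$. Suppose the extension $F/K$ of fraction fields is separable, and
extend $\partial_i:=\partial/\partial t_i$ to $F$. Then, for all
$f_0,\dots,f_b\in B$,
\[
 \Tr_{F/K}\bigl(f_0\det(\partial_if_j)_{1\le i,j\le b}\bigr)\in A.
\]
\end{lemma}

\begin{proof}
As $A$ is the intersection of its localizations $R$ at primes of height 1,
it suffices to show that the trace lies in each $R$. The ring $R$ is a
discrete valuation ring, stable under the $\partial_i$. So $B\ox_AR$ has
an $R$-basis $e_1,\dots,e_d$. For $f\in B$, let $M(f)$ be the matrix of
multiplication by $f$ in this basis. We claim that
\begin{equation}\label{formula}
\begin{split}
 &\Tr_{F/K}\bigl(f_0\det(\partial_if_j)\bigr)\\
 &\qquad=\sum_{\pi\in\mathfrak S_b}\sgn(\pi)\,
 \tr\bigl(M(f_0)\cdot\partial_1M(f_{\pi(1)})\cdots
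 \partial_bM(f_{\pi(b)})\bigr),
\end{split}
\end{equation}
where matrices are differentiated entry by entry. The right side lies in
$R$, so the claim implies the lemma.

Let $\varphi_1,\dots,\varphi_d$ be the $K$-embeddings of $F$ in a
separable closure of $K$. The $\partial_i$ extend uniquely to separable
algebraic extensions, so they commute with the $\varphi_r$. The matrix
$U:=(\varphi_re_s)$ is invertible by separability, and
\[
 UM(f)=D(f)U\quad\text{where}\quad
 D(f):=\operatorname{diag}(\varphi_1f,\dots,\varphi_df).
\]
Differentiate, and put $G_i:=(\partial_iU)U^{-1}$. The result is
\[
 N_i(f):=U\,\partial_iM(f)\,U^{-1}=D(\partial_if)+D(f)G_i-G_iD(f).
\]
In terms of entries,
\begin{equation}\label{entries}
 N_i(f)_{rr}=\varphi_r(\partial_if),\qquad
 N_i(f)_{rs}=(G_i)_{rs}\,(\varphi_rf-\varphi_sf)\quad\text{for }r\ne s.
\end{equation}

Conjugate every matrix in \eqref{formula} by $U$, and expand the traces.
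The right side becomes
\[
 \sum\varphi_{r_0}(f_0)\,
 \det\bigl(N_i(f_j)_{r_{i-1}r_i}\bigr)_{1\le i,j\le b},
\]
summed over all sequences $r_0,\dots,r_b$ in $\{1,\dots,d\}$ with
$r_b=r_0$. By \eqref{entries}, the constant sequences contribute exactly
the left side of \eqref{formula}.

Consider a nonconstant sequence, and put
$v_r:=(\varphi_rf_1,\dots,\varphi_rf_b)$. For each $i$ with
$r_{i-1}\ne r_i$, row $i$ of the determinant is a scalar multiple of
$v_{r_{i-1}}-v_{r_i}$, again by \eqref{entries}. These differences add up
to $v_{r_0}-v_{r_b}=0$. So those rows are linearly dependent, and the
determinant vanishes.
\end{proof}

\begin{subsct}
\emph{Chern classes.} For a projective scheme $V$, the cup product makes
$\bigoplus_q\HH^q(\Og^q_V)$ a commutative ring, contravariant in $V$. The
map $u\mapsto du/u$ induces a homomorphism
\[
 c\colon\operatorname{Pic}(V)=\HH^1(\cO_V^*)\to\HH^1(\Og^1_V),
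\]
which commutes with pullback. On $\IP^b$, the class $c(\cO(1))^b$ is
nonzero. Indeed, on the standard covering it is given by the \v Cech
cocycle $\pm\,dt_1\wedge\dots\wedge dt_b/(t_1\cdots t_b)$, where
$t_i:=x_i/x_0$; and this cocycle generates $\HH^b(\Og^b_{\IP^b})\cong k$,
see \cite{H}, III, Thm.~5.1 and Rem.~7.1.1. Intersection numbers, which
are integers, will be denoted by $\int$.
\end{subsct}

\begin{proposition}
Let $V$ be an integral projective scheme of dimension $b>0$, and $\cM$ an
ample, globally generated invertible sheaf. If $d:=\int_V\cM^b$ is nonzero
in $k$, then $c(\cM)^b\ne0$ in $\HH^b(\Og^b_V)$.
\end{proposition}

\begin{proof}
Take $b+1$ general sections of $\cM$. They have no common zero, so define
a map $g\colon V\to P:=\IP^b$ with $g^*\cO(1)=\cM$. Since $\cM$ is ample,
$g$ is finite; so it is surjective, of degree $d$. Since $d\ne0$ in $k$,
the extension $F/K$ of function fields is separable. Hence
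$\Og^b_F=F\ox_K\Og^b_K$, and we may form
\[
 \tau:=\Tr_{F/K}\ox1\colon\Og^b_F\to\Og^b_K.
\]

Let $\Spec k[t_1,\dots,t_b]$ be a standard chart of $P$, and $\Spec B$ its
preimage. Every element of $\Og^b_B$ is a sum of forms
$f_0\,df_1\wedge\dots\wedge df_b$ with $f_j\in B$. The map $\tau$ sends
such a form to
\[
 \Tr_{F/K}\bigl(f_0\det(\partial_if_j)\bigr)\,dt_1\wedge\dots\wedge dt_b,
\]
which is regular by Lemma 2.1. Thus $\tau$ induces a map
$g_*\Og^b_V\to\Og^b_P$, whose composition with the pullback
$\Og^b_P\to g_*\Og^b_V$ is multiplication by $d$. Therefore
\[
 g^*\colon\HH^b(\Og^b_P)\to\HH^b(g_*\Og^b_V)=\HH^b(\Og^b_V)
\]
is injective. It carries the nonzero class $c(\cO(1))^b$ to $c(\cM)^b$.
\end{proof}

\begin{proposition}
Let $f\colon Y\to X$ be a finite map of projective schemes, with
$\dim Y=b$. If $k$ has characteristic $p>0$, suppose that
\begin{equation}\label{prime}
 p\nmid\int_XE_1\cdots E_b\cdot f_*[Y]
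 \quad\text{for some Cartier divisors $E_1,\dots,E_b$ on $X$.}
\end{equation}
Then $f^*\colon\HH^b(\Og^b_X)\to\HH^b(\Og^b_Y)$ is not zero.
\end{proposition}

\begin{proof}
For $b=0$, note that $f^*1=1$. Let $b>0$. It suffices to find a class that
survives on one reduced $b$-dimensional component of $Y$, and
\eqref{prime} passes to some such component by linearity. So we may take
$Y$ integral.

Let $\cA$ be very ample on $X$. If $\int_Y(f^*\cA)^b\ne0$ in $k$, then
$f^*c(\cA)^b\ne0$ by Proposition 2.3. This settles characteristic 0, and
also the case $X=\IP^n$.

In the remaining case, choose $\cA$ so that all the $\cA(E_i)$ are very
ample too. Let $h$ be the sum of all monomials of degree $b$ in $b$
variables. Then
\[
 \sum_{\epsilon\in\{0,1\}^b}(-1)^{b-\sum\epsilon_i}\,
 h(x+\epsilon_1y_1,\dots,x+\epsilon_by_b)=y_1\cdots y_b,
\]
because each monomial of $h$ that omits a variable contributes zero. So,
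by \eqref{prime}, there is an $\epsilon$ for which the sheaves
$\cM_i:=f^*(\cA(\epsilon_iE_i))$ satisfy
$p\nmid\int_Yh(\cM_1,\dots,\cM_b)$.

Let $q\colon W\to Y$ be the bundle of invertible quotients of
$\cM_1\oplus\dots\oplus\cM_b$. It is integral, of dimension $2b-1$. The
sheaf $\cO_W(1)$ is ample and globally generated, since the $\cM_i$ are.
The formula for the Segre classes of a sum of invertible sheaves,
\cite{F}, Secs.~3.1--3.2, reads
\[
 \int_W\cO_W(1)^{2b-1}=\int_Yh(\cM_1,\dots,\cM_b).
\]
So Proposition 2.3 gives $\xi^{2b-1}\ne0$, where $\xi:=c(\cO_W(1))$.

Let $Z_i$ be the zero locus of $q^*\cM_i\to\cO_W(1)$. The class
$\xi-q^*c(\cM_i)$ vanishes on $W-Z_i$, so comes from cohomology with
supports in $Z_i$. As the $Z_i$ have no common point, we obtain the usual
relation
\[
 \prod_{i=1}^b\bigl(\xi-q^*c(\cM_i)\bigr)=0.
\]
It expresses $\xi^{2b-1}$ as a linear combination of terms $\xi^jq^*m$,
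where $j<b$ and $m$ is a monomial in the $c(\cM_i)$ of degree
$2b-1-j\ge b$. Hence some monomial of degree $b$ in the $c(\cM_i)$ is
nonzero. It lies in the image of $f^*$, as each $\cM_i$ comes from $X$.
\end{proof}

\section{Pfaff fields}

\begin{subsct}
\emph{Fields and equations.} We use the terminology of \cite{EK}. A
\emph{Pfaff field} on $X$ is a nonzero map $\eta\colon\Og^b_X\to\cL$, with
$\cL$ invertible and $0<b<\dim X$. Its image is $\cI_{S,X}\ox\cL$ for a
closed subscheme $S$, called the \emph{singular locus}. A closed subscheme
$Y$ is \emph{invariant} if $\eta|Y$ is the composition of the surjection
$\Og^b_X|Y\to\Og^b_Y$ with some map $\mu\colon\Og^b_Y\to\cL|Y$.

Suppose $X$ is smooth of pure dimension $n=a+b$. A \emph{Pfaff equation}
is given by a nonzero section $\sigma$ of $\Og^a_X\ox\cN$, with $\cN$
invertible; for a Pfaff system $u\colon\cE\to\Og^1_X$ of rank $a$, one
takes $\sigma:=\bigwedge^au$. Wedging with $\sigma$ is a Pfaff field
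$\eta\colon\Og^b_X\to\Og^n_X\ox\cN$, whose singular locus is the zero
scheme of $\sigma$. A \emph{solution} is a closed subscheme $Y$ of pure
dimension $b$ along which $\sigma$ and $df_1\wedge\dots\wedge df_a$ are
proportional (their $2\times2$ minors vanish) for all local sections $f_i$
of $\cI_{Y,X}$.

Every reduced solution $Y$ is invariant. Indeed, near a smooth point of
$Y$, let $f_1,\dots,f_a$ generate $\cI_{Y,X}$. There $\sigma|Y$ is a
multiple of $df_1\wedge\dots\wedge df_a$. So $\eta|Y$ kills the forms
$df_i\wedge\theta$, which generate the kernel of $\Og^b_X|Y\to\Og^b_Y$.
The image of this kernel in $\cL|Y$ thus vanishes on a dense open set, and
hence everywhere. So the results below apply to solutions, with no
hypothesis of integrability.
\end{subsct}

\begin{theorem}[Esteves--Kleiman]
Let $\eta\colon\Og^b_X\to\cL$ be a Pfaff field on a projective scheme $X$,
with singular locus $S$. Let $Y$ be a reduced invariant closed subscheme
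of dimension $b$, none of whose $b$-dimensional components is contained in
$S$. Put $Z:=Y\cap S$. Suppose that the characteristic is $0$, or that
\eqref{prime} holds for the inclusion of $Y$, or merely that
$\HH^b(\Og^b_X)\to\HH^b(\Og^b_Y)$ is not zero. Then
\[
 \HH^b(\cI_{Z,X}\ox\cL)\ne0.
\]
If also $\HH^b(\eta)=0$, then
\begin{enumerate}
\item $\HH^{b-1}(\cL)\to\HH^{b-1}(\cL|Z)$ has nonzero cokernel;
\item $\dim Z=b-1$;
\item $\HH^b(\mu)\colon\HH^b(\Og^b_Y)\to\HH^b(\cL|Y)$ is surjective, with
nonzero kernel.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition 2.4, in every case there is an $\alpha\in\HH^b(\Og^b_X)$
with $\alpha|Y\ne0$ in $\HH^b(\Og^b_Y)$. The maps $\eta$ and $\mu$ induce
a commutative square
\[
\begin{CD}
 \Og^b_X @>{\eta'}>> \cI_{Z,X}\ox\cL\\
 @VVV @VVV\\
 \Og^b_Y @>{\mu'}>> \cI_{Z,Y}\ox\cL
\end{CD}
\]
and $\mu'$ is surjective by the definition of $S$. At the generic point of
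a $b$-dimensional component of $Y$, the source and target of $\mu'$ are
vector spaces of dimension 1. So the kernel of $\mu'$ is supported in
dimension less than $b$, and $\HH^b(\mu')$ is bijective. Hence
$\mu'(\alpha|Y)\ne0$, and so $\eta'(\alpha)\ne0$ in
$\HH^b(\cI_{Z,X}\ox\cL)$.

Now let $\HH^b(\eta)=0$. Then $\eta'(\alpha)$ is killed by the last map in
the exact sequence
\[
 \HH^{b-1}(\cL)\to\HH^{b-1}(\cL|Z)\to\HH^b(\cI_{Z,X}\ox\cL)\to\HH^b(\cL).
\]
This proves (1). It follows that $\dim Z\ge b-1$; as $\dim Z<b$ by
hypothesis, we get (2). Finally, $\HH^b(\mu)$ is surjective because
$\HH^b(\mu')$ is and $\HH^b(\cL|Z)=0$. It sends $\alpha|Y$ to
$\eta(\alpha)|Y=0$. This proves (3).
\end{proof}

\section{Projective spaces}

\begin{definition}
A Pfaff field $\eta\colon\Og^b_X\to\cL$ on
$X:=\IP^{n_1}\times\dots\times\IP^{n_s}$ is \emph{fibered} if the factors
can be sorted into two products, $X=X_1\times X_2$, with the following
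properties: $\dim X_1=b$; $\cL=\Og^b_{X_1}\boxtimes\cM$; and $\eta$ is the
projection onto $\Og^b_{X_1}\boxtimes\cO_{X_2}$ followed by multiplication
by a section of $\cM$.
\end{definition}

\begin{lemma}
If $\eta$ is not fibered, then $\HH^b(\cL)=0$.
\end{lemma}

\begin{proof}
On $\IP^n$, we have $\Hom(\Og^e,\cO(m))=\HH^0(\Og^{n-e}(m+n+1))$, and the
Euler sequence embeds $\Og^{n-e}$ in a sum of copies of $\cO(e-n)$. Thus
\begin{equation}\label{euler}
 \Hom(\Og^e_{\IP^n},\cO(m))\ne0\quad\text{implies}\quad m+e+1\ge0.
\end{equation}

Suppose $\cL=\cO(m_1,\dots,m_s)$ has $\HH^b(\cL)\ne0$. By the K\"unneth
formula, $X=X_1\times X_2$ where $\dim X_1=b$ and $m_i\le-n_i-1$ for each
factor of $X_1$. Now $\Og^b_X$ is the direct sum of the sheaves
$\Og^{e_1}\boxtimes\dots\boxtimes\Og^{e_s}$ with $\sum e_i=b$ and
$0\le e_i\le n_i$. If $\eta$ is nonzero on such a summand, then
\eqref{euler} forces $e_i=n_i$ and $m_i=-n_i-1$ for each factor of $X_1$.
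So the summand is $\Og^b_{X_1}\boxtimes\cO_{X_2}$, and $\eta$ is fibered.
\end{proof}

\begin{theorem}
Let $\eta\colon\Og^b_X\to\cL$ be a Pfaff field on
$X:=\IP^{n_1}\times\dots\times\IP^{n_s}$, with singular locus $S$. Let $Y$
be a reduced invariant closed subscheme of dimension $b$ with
$\dim(Y\cap S)<b$. In characteristic $p>0$, suppose one of the
multidegrees of $Y$ is prime to $p$. Then
$\HH^b(\cI_{Y\cap S,X}\ox\cL)\ne0$. If $\eta$ is not fibered, then
\[
 \dim(Y\cap S)=b-1\quad\text{and}\quad\hh^b(\cL|Y)<\hh^b(\Og^b_Y);
\]
in particular, $\hh^b(\cL|Y)$ then vanishes if $\hh^b(\Og^b_Y)=1$.
\end{theorem}

\begin{proof}
The multidegrees are intersection numbers of $Y$ with pullbacks of
hyperplanes, so \eqref{prime} holds in characteristic $p$. Apply
Theorem 3.2 and Lemma 4.2.
\end{proof}

\begin{corollary}
Let $\eta\colon\Og^b_X\to\cO_X(l)$ be a Pfaff field on $X:=\IP^n$, with
singular locus $S$. Let $Y$ be a reduced invariant closed subscheme of
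dimension $b$ with $\dim(Y\cap S)<b$ and with $\deg Y\ne0$ in $k$. Then
\[
 \dim(Y\cap S)=b-1\quad\text{and}\quad\reg(Y\cap S)>b+l,
\]
where $\reg$ is the Castelnuovo--Mumford regularity. Suppose also that
$\hh^b(\Og^b_Y)=1$. Then $\hh^b(\cO_Y(l))=0$. Moreover, $\reg Y\le b+l+1$
when $Y$ is arithmetically Cohen--Macaulay, and $s\le l-1$ when the
dualizing sheaf of $Y$ is $\cO_Y(s)$.
\end{corollary}

\begin{proof}
Since $0<b<n$, we have $\HH^b(\cO_X(l))=0$, and all of Theorem 3.2
applies. It gives the dimension of $Y\cap S$. It also gives
$\HH^b(\cI_{Y\cap S,X}(l))\ne0$, so $\cI_{Y\cap S,X}$ is not
$(b+l)$-regular. If $\hh^b(\Og^b_Y)=1$, it gives $\hh^b(\cO_Y(l))=0$.

In that case, put $m:=b+l+1$; by \eqref{euler}, $m\ge0$. For $i>b$, both
ends of the exact sequence
\[
 \HH^{i-1}(\cO_Y(m-i))\to\HH^i(\cI_{Y,X}(m-i))\to\HH^i(\cO_X(m-i))
\]
vanish, so the middle group does too. If $Y$ is arithmetically
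Cohen--Macaulay, then the middle group also vanishes for $1\le i\le b$,
and so $\reg Y\le m$. If $\cO_Y(s)$ is dualizing, then
$\hh^0(\cO_Y(s-l))=\hh^b(\cO_Y(l))=0$, and so $s<l$.
\end{proof}

\end{document}
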